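# On the unramified CM lift property for special fibres of integral canonical models of Shimura varieties of Hodge type

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We give a local criterion for an isogeny set in the special fibre of a Shimura variety of Hodge type, at an odd prime of hyperspecial level, to contain the reduction of a special point defined over the Witt ring. We deduce two classifications: of the Newton strata, and of the Shimura varieties, all of whose isogeny sets have this property. The property fails somewhere as soon as the adjoint group has a factor of Dynkin type other than $A_1$ or $A_2$. This disproves the assertion on unramified CM lifts in [Va1, Cor. 6.4 (a)] and replaces it by a sharp statement.

## 1. Introduction

Fix an odd prime $p$ and an algebraic closure $\mathbb F$ of $\mathbb F_p$. Put $B(\mathbb F):=W(\mathbb F)[1/p]$, with Frobenius automorphism $\sigma$. By a theorem of Kisin, each isogeny set of $\mathbb F$-valued points of a Shimura variety of Hodge type with hyperspecial level contains the reduction of a special point. The lift is defined over some finite extension of $W(\mathbb F)$. Our two goals are:

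**(a)** to decide, for a given isogeny set, whether no extension is needed;

**(b)** to list the Newton strata and the Shimura varieties for which no extension is ever needed.

**1.1. Shimura varieties of Hodge type.** Let $(G,X)\hookrightarrow(\mathbf{GSp}(V,\psi),S)$ be an injective map of Shimura pairs, with $\dim V=2d$. Let $\Lambda$ be a self-dual $\mathbb Z_{(p)}$-lattice of $V$ such that the closure $G_{\mathbb Z_{(p)}}$ of $G$ in $\mathbf{GL}_\Lambda$ is reductive. This group scheme is the stabilizer of a family of tensors $(v_\alpha)$. We regard $\overline{\mathbb Q}$ as a subfield of $\mathbb C$ and fix $\iota:\overline{\mathbb Q}\to\overline{\mathbb Q}_p$. It defines a prime $v$ of the reflex field $E(G,X)$. Let $\mathcal N$ be the integral canonical model at $v$ of level $G(\mathbb Z_p)$, with infinite level away from $p$ (see [Ki1]).

For $h\in X$, we normalize the Hodge cocharacter $\mu_h$ so that on $V^\vee_{\mathbb C}$ it has weight $1$ on $F^1$ and weight $0$ on $\overline{F^1}$. Fix a Borel pair $(B_0,T_0)$ of $G_{\mathbb Z_p}$, with absolute Weyl group $\Omega$. Let $\mu\in X_*(T_0)$ be the dominant cocharacter conjugate to $\mu_h$ via $\iota$; it is minuscule. For a rational cocharacter $\lambda$ of a torus over $\mathbb Q_p$, let $\lambda^\diamond$ be the average of its Galois orbit. We write $K:=G(W(\mathbb F))$.

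**1.1.1. On $\mathbb F$-valued points.** Let $y\in\mathcal N(\mathbb F)$. Let $A$ be its abelian variety and $(D,\phi)$ the contravariant Dieudonné module of $A$. We identify $D$, endowed with its crystalline tensors, with $(\Lambda^\vee\otimes W(\mathbb F),(v_\alpha))$. Then $\phi=b\sigma$ with $b\in K\sigma(\mu)(p)K$.

Choose a model of $A$ over $\mathbb F_{p^r}$, with $r$ sufficiently divisible. Its Frobenius endomorphism acts on $D[1/p]$ by a semisimple element $\pi\in G(B(\mathbb F))$ that commutes with $\phi$. The Zariski closure $P$ of $\pi^{\mathbb Z}$ is a torus independent of $r$. It comes from a torus over $\mathbb Q$, the *Frobenius torus* of $A$, which is an isogeny invariant.

Each $g\in G(B(\mathbb F))$ with $g^{-1}b\sigma(g)\in K\sigma(\mu)(p)K$ defines a point $y(g)\in\mathcal N(\mathbb F)$, see 2.1 (b). The *isogeny set* $o(y)$ consists of the $G(\mathbb A_f^{(p)})$-translates of these points.

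**1.2. Definitions.** **(a)** ([Va1, Def. 1.4.5]) The *unramified CM lift property* holds for $y$ if some point of $o(y)$ has a lift $z\in\mathcal N(W(\mathbb F))$ whose abelian scheme $A_z$ has complex multiplication.

**(b)** The *unramified Frobenius lift property* holds for $y$ if some point of $o(y)$ has a lift $z\in\mathcal N(W(\mathbb F))$ such that a power of the Frobenius endomorphism lifts to $A_z$.

**1.3. Newton points.** Let $\mathfrak N\subset X_*(T_0)_{\mathbb Q}$ be the finite set of dominant Newton points of elements of $K\sigma(\mu)(p)K$. For $\nu\in\mathfrak N$, let $\mathfrak s_\nu$ be the set of $y\in\mathcal N(\mathbb F)$ with Newton point $\nu$. Let $M_\nu$ be the centralizer of $\nu$ in $G_{\mathbb Z_p}$.

Write $G^{\rm ad}=\prod_iG_i$, with each $G_i$ simple **over $\mathbb Q$**. A lower index $i$ denotes the image in $G_i$.

**1.3.1. Definition.** We say that $\nu_i$ is of *Lubin–Tate type* if $\nu_i=\lambda_i^\diamond$ for some $\lambda\in\Omega\mu$ such that $\lambda_i$ is central in $M_{\nu,i}$.

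**1.4. Basic Theorem.** *Let $\nu\in\mathfrak N$. The following three statements are equivalent.*

**(a)** *The unramified CM lift property holds for every $y\in\mathfrak s_\nu$.*

**(b)** *The unramified Frobenius lift property holds for every $y\in\mathfrak s_\nu$ outside finitely many isogeny sets.*

**(c)** *For each $i$, either $\nu_i=0$ or $\nu_i$ is of Lubin–Tate type.*

The criterion for a single isogeny set is Theorem 4.1. The Shimura varieties for which (c) holds for all $\nu$ are listed in Corollary 6.1.

**1.5. On earlier work.** Vasiu [Va1] singled out the isogeny, endomorphism, CM lift, Tate–Hodge and unramified CM lift properties as steps towards the Tate and Langlands–Rapoport conjectures. Kisin [Ki2] proved the first three in general. The fourth now follows from the Hodge conjecture for CM abelian varieties ([OA], see [Mi]), which we do not use. This paper decides the fifth. It is a narrower result than those, and it does not reach the main problems that remain open here, such as the Hodge and Mumford–Tate conjectures for arbitrary abelian varieties.

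Special cases of (c) $\Rightarrow$ (a) are known. The $\mu$-ordinary points have canonical lifts ([Mo], [SZ]), and unramified special lifts of basic points occur in [Va1, Lem. 3.1.4]. In the other direction, reflex field obstructions to CM lifts are a main theme of [CCO]. Oswal and Shankar [OS] distinguish inert from ramified almost ordinary abelian varieties, and the ramified ones are the prototype of our examples.

Our construction uses three known devices: special points with prescribed local tori ([LR], [KMS]), tori with large Galois group ([PR]), and affine generic elements ([Kos], [GR]).

**1.6. On contents.** Section 2 lists the results we quote. Section 3 describes the Newton points. Section 4 reduces the unramified CM lift property to a local question. Section 5 proves Theorem 1.4 and Section 6 applies it. The Appendix constructs totally ramified tori.

## 2. Preliminaries

**2.1. Results of Kisin.** Let $y\in\mathcal N(\mathbb F)$, and let $J_b$ be the $\sigma$-centralizer of $b$. It is a reductive group over $\mathbb Q_p$ of the same absolute rank as $G$.

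**(a)** For a lift of $y$ to a finite extension of $W(\mathbb F)$, the de Rham realizations of the Hodge cycles correspond to the crystalline tensors. Conversely, let $F^1\subset D$ be the weight $1$ summand of a $K$-conjugate of $\mu$, and assume that $F^1/pF^1$ is the kernel of $\phi$ modulo $p$. Then $F^1$ is the Hodge filtration of a lift $z\in\mathcal N(W(\mathbb F))$ of $y$. See [Ki1, §§1.5, 2.3], [Ki2, §§1.1, 1.3] and [Va2, Lem. 3.5.2].

**(b)** If $g^{-1}b\sigma(g)\in K\sigma(\mu)(p)K$, there is a point $y(g)\in\mathcal N(\mathbb F)$ whose abelian variety is related to $A$ by a tensor preserving quasi-isogeny that identifies its Dieudonné module with $gD$ ([Ki2, Prop. 1.4.4]).

**(c)** Let $I$ be the group over $\mathbb Q$ of self-quasi-isogenies of $A$ that fix the $l$-adic and crystalline tensors. The crystalline realization identifies $I_{\mathbb Q_p}$ with the centralizer of $\pi$ in $J_b$ ([Ki2, Cor. 2.3.2]). Here groups act on $D$ through inverses of pull-backs.

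**(d)** The element $\pi$ is geometrically conjugate in $G$ to an element of $G(\mathbb Q)$ ([Ki2, Cor. 2.3.1]).

**2.2. Lemma.** *If $y\in\mathfrak s_\nu$ and $\nu_i=0$, then $P_i$ is trivial.*

*Proof.* The eigenvalues of $\mathrm{Ad}(\pi)$ on $\mathrm{Lie}(G_i)$ are quotients of Frobenius eigenvalues of $A$. Thus they have absolute value $1$ at all places not above $p$. By 2.1 (d) they are the roots of a polynomial over $\mathbb Q$. As $\nu_i=0$, all roots of this polynomial in $\overline{\mathbb Q}_p$ are units. By Kronecker's theorem they are roots of unity. Hence $\pi_i$ has finite order, and the connected group $P_i$ is trivial. $\square$

**2.3. Canonical splittings.** Let $z\in\mathcal N(W(\mathbb F))$ lift $y$, with Hodge filtration $F^1\subset D$. Wintenberger [Wi, pp. 512–513] constructs a splitting $D=F^1\oplus F^0$ that is functorial and compatible with tensor products and duals.

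Let $\mu_z$ be the cocharacter with weight $a$ on $F^a$. By functoriality it fixes the crystalline tensors and commutes with all endomorphisms of $A_z$. Thus it is a cocharacter of $G_{W(\mathbb F)}$. Two cocharacters of $G$ that split the same filtration are conjugate, so $\mu_z$ is conjugate to $\mu$. Since $\phi(p^{-1}F^1\oplus F^0)=D$, we can write
$$\phi=\sigma_z\circ\mu_z(p),\tag{1}$$
where $\sigma_z$ is a $\sigma$-linear automorphism of $D$ that fixes the tensors.

**2.4. Complements on tori.** Let $H$ be a connected reductive group over $\mathbb Q$. Suppose given maximal tori $T_w\subset H_{\mathbb Q_w}$ for finitely many places $w$. Then there is a maximal torus $T\subset H$ such that each $T_{\mathbb Q_w}$ is $H(\mathbb Q_w)$-conjugate to $T_w$ ([Ha, Lem. 5.5.3]).

A maximal torus of a reductive group $M$ over $\mathbb Q_p$ is *elliptic* if its image in $M^{\rm ad}$ has no non-trivial cocharacter over $\mathbb Q_p$. We call it *totally ramified* if this image has none over $B(\mathbb F)$. A reductive group scheme over $\mathbb Z_p$ has a maximal torus over $\mathbb Z_p$ with elliptic generic fibre: one lifts a Coxeter torus of the special fibre. Its generic fibre also has totally ramified maximal tori, by the Appendix.

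## 3. Stratifications

Let $M$ be a standard Levi subgroup scheme of $G_{\mathbb Z_p}$, and let $\lambda\in\Omega\mu$. Let $\lambda^\diamond_M$ be the unique central rational cocharacter of $M$ that has the same image as $\lambda^\diamond$ in $M/M^{\rm der}$. The next two lemmas are standard.

**3.1. Lemma.** *Each $\nu\in\mathfrak N$ equals $\lambda^\diamond_{M_\nu}$ for some $\lambda\in\Omega\mu$.*

*Proof.* Put $M:=M_\nu$, and let $N$ be the unipotent radical of the corresponding standard parabolic subgroup. By [Ko1, §6], the $\sigma$-conjugacy class that defines $\nu$ contains an element $b\in M(B(\mathbb F))$ with Newton cocharacter $\nu$.

Choose $g$ with $g^{-1}b\sigma(g)\in K\sigma(\mu)(p)K$. By the Iwasawa decomposition we may take $g=um$, with $u\in N(B(\mathbb F))$ and $m\in M(B(\mathbb F))$. By the Cartan decomposition, there is $\eta\in X_*(T_0)$ with
$$m^{-1}b\sigma(m)\in M(W(\mathbb F))\,\eta(p)\,M(W(\mathbb F)).$$
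Then $N(B(\mathbb F))\eta(p)$ meets $K\sigma(\mu)(p)K$. By [BT, 4.4.4], the dominant conjugate of $\eta$ is at most $\sigma(\mu)$ in the dominance order. As $\mu$ is minuscule, $\lambda:=\sigma^{-1}(\eta)$ belongs to $\Omega\mu$. The image of $b$ in the torus $M/M^{\rm der}$ has as Newton cocharacter the image of $\eta^\diamond=\lambda^\diamond$. As $\nu$ is central in $M$, we get $\nu=\lambda_M^\diamond$. $\square$

**3.2. Lemma.** *Let $T$ be an elliptic maximal torus of $M_{\mathbb Q_p}$, and let $\lambda_T\in X_*(T)$ be geometrically conjugate to $\lambda$ in $M$. Then $\lambda_T^\diamond=\lambda_M^\diamond$. In particular, if $\lambda_M^\diamond$ is dominant, then it belongs to $\mathfrak N$.*

*Proof.* The rational cocharacter $\lambda_T^\diamond$ is defined over $\mathbb Q_p$, so it is central in $M$. It has the same image as $\lambda^\diamond$ in $M/M^{\rm der}$. This proves the first part. For the second, take $T$ over $\mathbb Z_p$. Then $\sigma(\lambda_T)(p)$ lies in $K\sigma(\mu)(p)K$ and has Newton cocharacter $\lambda_T^\diamond$. $\square$

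## 4. A reduction step for the unramified CM lift property

**4.1. Theorem.** *The unramified CM lift property holds for $y$ if and only if there exist $g\in G(B(\mathbb F))$, a subtorus $S_0$ of $G_{\mathbb Z_p}$, and a conjugate $\mu'\in X_*(S_0)$ of $\mu$ such that:*

**(i)** $g^{-1}b\sigma(g)=\sigma(\mu')(p)$;

**(ii)** *$g^{-1}\pi g$ commutes with $\mu'$.*

*In this case the unramified Frobenius lift property also holds for $y$.*

*Proof.* **Step 1: necessity.** The existence of $(g,S_0,\mu')$ depends only on the isocrystal with tensors together with the torus $P$. We can therefore assume that $y$ itself has a CM lift $z\in\mathcal N(W(\mathbb F))$.

The Galois group of $B(\mathbb F)$ acts trivially on the $l$-adic Tate module of $A_z$, for $l\neq p$. Hence all geometric endomorphisms of the generic fibre are defined over $B(\mathbb F)$, and they extend to $A_z$. So $\mathrm{End}(A_z)\otimes\mathbb Q$ contains an étale algebra $F$ of degree $2d$. This algebra is its own commutant in $\mathrm{End}(A)\otimes\mathbb Q$, so it contains a power of Frobenius. This proves the last sentence of the theorem.

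The module $D[1/p]$ is free of rank one over $F\otimes B(\mathbb F)$. Thus the centralizer of $F$ in $\mathbf{GL}(D[1/p])$ is a torus. It contains $\pi$ and the image of $\mu_z$. As $\sigma_z$ commutes with $F$ by (1), it contains the images of all $\sigma_z$-conjugates of $\mu_z$. These cocharacters therefore commute with each other and with $\pi$.

By Lang's theorem there is $g\in K$ with $g^{-1}\sigma_zg=\sigma$. Put $\mu':=g^{-1}\mu_zg$. Then (1) gives (i), and (ii) holds.

The $\sigma^a(\mu')$, $a\in\mathbb Z$, are commuting cocharacters of $G_{W(\mathbb F)}$. Over $B(\mathbb F)$ they generate a torus, and finitely many of them suffice to generate it. Its closure in $G_{W(\mathbb F)}$ is thus the image of a homomorphism from a split torus, hence a subtorus. Being $\sigma$-stable, it descends to a subtorus $S_0$ of $G_{\mathbb Z_p}$.

**Step 2: sufficiency.** We can assume that $S_0$ is generated by the $\sigma^a(\mu')$. Put $b':=\sigma(\mu')(p)$ and $\pi':=g^{-1}\pi g$. The element $\pi'$ commutes with $b'\sigma=\sigma\circ\mu'(p)$ and with $\mu'$. Hence it commutes with $\sigma$. It is therefore a $\mathbb Q_p$-valued point of the centralizer $C$ of $S_0$ in $G_{\mathbb Q_p}$.

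Let $T'$ be a maximal torus of the connected reductive group $C$ that contains $\pi'$. It is a maximal torus of $G_{\mathbb Q_p}$. As $b'$ is central in $C$, we have $C\subset J_{b'}$. By 2.1 (c), $gT'g^{-1}$ is a maximal torus of $I_{\mathbb Q_p}$.

Multiplying $g$ on the left by an element of $I(\mathbb Q_p)$ changes neither $b'$ nor $\pi'$. By 2.4 we can thus assume that $gT'g^{-1}=T_{\mathbb Q_p}$ for a maximal torus $T$ of $I$.

By (i) and 2.1 (b), the point $y(g)$ exists. Let $F^1\subset gD$ be the weight $1$ summand of $g\mu'g^{-1}$. Since $g^{-1}\phi g=\sigma\circ\mu'(p)$, it lifts the kernel of $\phi$ on $gD/pgD$. By 2.1 (a) it is the Hodge filtration of a lift $z\in\mathcal N(W(\mathbb F))$ of $y(g)$.

The group $T(\mathbb Q)$ preserves $F^1[1/p]$. As $p>2$, the theorems of Grothendieck–Messing and Serre–Tate show that its elements lift to quasi-isogenies of $A_z$. They fix the $l$-adic tensors, hence also the Betti tensors. So the Betti realization embeds $T$ in $G$. The image is a maximal torus that commutes with the homomorphism $h$ defining the Hodge structure of $A_z$. Therefore $h$ factors through $T_{\mathbb R}$, and $A_z$ has complex multiplication. $\square$

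## 5. Proof of the Basic Theorem 1.4

Put $M:=M_\nu$. The implication (a) $\Rightarrow$ (b) is the last sentence of Theorem 4.1.

**5.1. Proof that (c) implies (a).** The group $\Omega$ is the product of the Weyl groups of the $G_i$. By (c), there is thus a single $\lambda\in\Omega\mu$ such that $\lambda_i$ is central in $M_i$ and $\lambda_i^\diamond=\nu_i$ whenever $\nu_i\ne0$.

The rational cocharacters $\lambda_M^\diamond$ and $\nu$ have the same image in each $G_i$. Indeed, this is clear if $\nu_i\neq0$, and if $\nu_i=0$ then $M_i=G_i$ has trivial centre. By Lemma 3.1 they also have the same image in $G/G^{\rm der}$. Hence $\lambda_M^\diamond=\nu$.

Let $S_0$ be an elliptic maximal torus of $M$ over $\mathbb Z_p$. Let $\mu'\in X_*(S_0)$ be conjugate to $\lambda$ in $M$. By Lemma 3.2, the element $b':=\sigma(\mu')(p)$ has Newton cocharacter $\nu$.

Let $y\in\mathfrak s_\nu$. The elements $b$ and $b'$ have the same Newton point. They lie in the same double coset of $K$, so they have the same Kottwitz invariant. By [Ko2, 4.13] there is $g$ with $g^{-1}b\sigma(g)=b'$.

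The element $g^{-1}\pi g$ commutes with $b'\sigma$, and thus with $\nu$. So the torus $P':=g^{-1}Pg$ lies in $M_{B(\mathbb F)}$. If $\nu_i\neq0$, then $\mu'_i=\lambda_i$ is central in $M_i$. If $\nu_i=0$, then $P'_i$ is trivial by Lemma 2.2. Thus $P'$ and $\mu'$ commute in $G^{\rm ad}$. Their commutators form a connected subset of the finite centre of $G^{\rm der}$, so they commute in $G$. Theorem 4.1 now gives (a). $\square$

**5.2. Proposition.** *Let $T_p$ be an elliptic maximal torus of $M_{\mathbb Q_p}$. There exist a point $y\in\mathfrak s_\nu$, a maximal torus $T\subset G$, and an identification $T_{\mathbb Q_p}=T_p$ by $G(\mathbb Q_p)$-conjugation, with the following three properties.*

**(i)** *The torus $T$ embeds in $I$. Its crystalline realization $j:T_{B(\mathbb F)}\to G_{B(\mathbb F)}$ is geometrically conjugate to the inclusion.*

**(ii)** *The Newton cocharacter of $\phi$ is $j\circ\nu$.*

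**(iii)** *The Frobenius torus of $A$ is a subtorus of $T$ that surjects onto $T_i$ whenever $\nu_i\neq0$.*

*Moreover, the conjugacy class of $T_{\mathbb Q_l}$ can be prescribed at any one prime $l\neq p$.*

*Proof.* **Step 1: the torus.** Let $E'$ be a finite Galois extension of $\mathbb Q$ that contains $E(G,X)$ and splits $G$. For each conjugacy class $c$ of $\Omega$, choose a prime $l_c$ that splits completely in $E'$, and an embedding $E'\to\mathbb Q_{l_c}$. We take these primes distinct from each other and from $p$ and $l$. By 2.4 there is a maximal torus $T$ of $G$ which is locally conjugate:

- at $p$ to $T_p$, and at $l$ to the prescribed torus;
- at $\infty$ to a maximal torus through which an element of $X$ factors;
- at $l_c$ to an unramified maximal torus on which Frobenius acts through $c$.

Some $h\in X$ factors through $T_{\mathbb R}$. The group $\mathrm{Gal}(\overline{\mathbb Q}/E')$ acts on $X_*(T)$ through a subgroup of the Weyl group that meets every conjugacy class. By Jordan's lemma this subgroup is the whole Weyl group.

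Under the Weyl group, $X_*(T_i)_{\mathbb Q}$ is a sum of pairwise non-isomorphic irreducible modules, one for each geometric simple factor of $G_i$. As $G_i$ is $\mathbb Q$-simple, $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ permutes them transitively. Therefore
$$X_*(T_i)_{\mathbb Q}\ \text{ is an irreducible }\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)\text{-module.}\tag{2}$$

**Step 2: the point.** By Lemmas 3.1 and 3.2, there is a conjugate $\lambda_T\in X_*(T_p)$ of $\mu$ with $\lambda_T^\diamond=\nu$. Under $\iota$ it corresponds to a Weyl conjugate of $\mu_h$. By Step 1 this conjugate is $\tau(\mu_h)$ for some $\tau\in\mathrm{Gal}(\overline{\mathbb Q}/E')$. The embedding $\iota\circ\tau$ agrees with $\iota$ on $E(G,X)$ and takes $\mu_h$ to $\lambda_T$.

The abelian variety $A_h$ over $\overline{\mathbb Q}$ of the special point $[h,1]$ has complex multiplication, and thus good reduction. Via $\iota\circ\tau$, this point specializes to a point $y\in\mathcal N(\mathbb F)$.

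**Step 3: the three properties.** The algebra $\mathrm{End}_T(V)$ acts on $A_h$ and on $A$ up to isogeny. Its subgroup $T$ fixes the Hodge cycles, so $T$ embeds in $I$. By the Betti–de Rham and de Rham–crystalline comparisons and 2.1 (a), there is an isomorphism between $V^\vee$ and $D[1/p]$ over an extension of $B(\mathbb F)$ that respects the tensors and the action of $T$. This gives (i).

The algebra $\mathrm{End}_T(V)$ contains an étale subalgebra of degree $2d$. For $r$ sufficiently divisible, Frobenius commutes with $\mathrm{End}_T(V)$ and hence belongs to it. It also fixes the tensors. As $T$ is its own centralizer in $G$, we get $\pi=j(t)$ with $t\in T(\mathbb Q)$. The Frobenius torus is the Zariski closure $Q$ of $t^{\mathbb Z}$ in $T$.

The Shimura–Taniyama formula [Ta, Lem. 5] gives
$$\tfrac1r\,\mathrm{ord}_p\,\chi(t)=\langle\chi,\lambda_T^\diamond\rangle=\langle\chi,\nu\rangle\tag{3}$$
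for each weight $\chi$ of $T$ on $V^\vee$. These weights generate $X^*(T)$, so (3) holds for all $\chi$. It gives (ii), and in particular $y\in\mathfrak s_\nu$.

By (3), each character trivial on $Q$ annihilates $\nu$. Thus $\nu\in X_*(Q)_{\mathbb Q}$. If $\nu_i\ne0$, the image of $X_*(Q)_{\mathbb Q}$ in $X_*(T_i)_{\mathbb Q}$ is a non-zero Galois submodule. By (2) it is everything, which is (iii). $\square$

**5.3. Proof that (b) implies (c).** Suppose that $\nu_i$ is non-zero and not of Lubin–Tate type. We apply Proposition 5.2 with $T_p$ totally ramified in $M$.

**Claim.** *The unramified Frobenius lift property fails for the resulting point $y$.*

Suppose that a power of Frobenius lifts to $A_z$, where $z\in\mathcal N(W(\mathbb F))$ lifts a point of $o(y)$. We identify the isocrystal with tensors of this point with $(D[1/p],\phi)$. By 2.3 we have $\phi=\sigma_z\circ\mu_z(p)$, where $\sigma_z$ maps a lattice bijectively onto itself. The cocharacter $\mu_z$ of $G_{B(\mathbb F)}$ is conjugate to $\mu$ and commutes with $P$.

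By 5.2 (iii), $P_i=j(T_i)$ is a maximal torus of $G_{i,B(\mathbb F)}$. Therefore $\mu_{z,i}=j\circ\eta$, for a cocharacter $\eta$ of $T_i$ **defined over $B(\mathbb F)$**. As $T_p$ is totally ramified in $M$, the cocharacter $\eta$ is central in $M_i$. In particular it is a cocharacter of $T_{0,i}$. By 5.2 (i) it is conjugate to $\mu_i$, so $\eta\in\Omega\mu_i$.

We compute the Newton cocharacter. As $\phi$ commutes with $j(T(\mathbb Q))$, it acts by conjugation on $j(T_i)$ as $\sigma$ does on $T_{i,B(\mathbb F)}$. So does $\sigma_z$, because $\mu_{z,i}(p)$ lies in this torus. For $n$ sufficiently divisible, we get the identity
$$\phi^n=\sigma_z^n\circ\mathrm{Ad}\Big(j\big((n\eta^\diamond)(p)\big)\Big)$$
on $\mathrm{Lie}(G_i)\otimes B(\mathbb F)$. The operator $\sigma_z$ preserves the weight spaces of $j\circ\eta^\diamond$, and all its slopes are $0$. Hence the Newton cocharacter of $\phi$ has image $j\circ\eta^\diamond$ in $G_i$. By 5.2 (ii) we get $\eta^\diamond=\nu_i$. So $\nu_i$ is of Lubin–Tate type, a contradiction. The Claim holds.

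It remains to produce infinitely many such isogeny sets. Let $l\ne p$ be any prime at which $G$ is unramified. By the Appendix and Proposition 5.2, we can also require $T_{\mathbb Q_l}$ to be totally ramified in $G_{\mathbb Q_l}$. Then $T_i$ is ramified at $l$, and by 5.2 (iii) so is the Frobenius torus of $A$. A given torus is ramified at only finitely many primes. Varying $l$, we obtain infinitely many isogeny sets in $\mathfrak s_\nu$ to which the Claim applies. Thus (b) fails. This ends the proof of Theorem 1.4. $\square$

## 6. Main results

We call a $\mathbb Q_p$-simple factor of $G_{i,\mathbb Q_p}$ *active* if $\mu$ has non-trivial image in it. By the axioms of a Shimura pair, each $G_i$ has at least one active factor.

**6.1. Main Corollary A.** *The unramified CM lift property holds for all $y\in\mathcal N(\mathbb F)$ if and only if each $G_i$ has exactly one active factor and this factor has $\mathbb Q_p$-rank $1$, i.e., is the Weil restriction from an unramified extension of $\mathbf{PGL}_2$ or of the unramified $\mathbf{PU}_3$. In all other cases, even the unramified Frobenius lift property fails for infinitely many isogeny sets.*

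*Proof.* By Theorem 1.4, we must decide when 1.4 (c) holds for all $\nu\in\mathfrak N$.

Assume first that the stated condition holds. Write $\nu=\lambda_{M_\nu}^\diamond$ as in Lemma 3.1, and suppose $\nu_i\neq0$. Both $\lambda_i$ and $\nu_i$ are trivial on the inactive factors. In the active factor, the image of $M_\nu$ is a proper Levi subgroup, hence a torus. So $\lambda_i$ is central in $M_{\nu,i}$ and $\lambda_i^\diamond=\nu_i$. Thus 1.4 (c) holds.

Assume next that some $G_i$ has two active factors $H_1$ and $H_2$. Let $M$ be the standard Levi subgroup whose simple roots are those of $H_1$. Then $\nu:=\mu_M^\diamond$ is dominant, so it lies in $\mathfrak N$ by Lemma 3.2. It is trivial in $H_1$ and non-trivial in $H_2$. Every element of $\Omega\mu$ is non-central in $H_1\subset M_{\nu,i}$. Hence $\nu_i$ is neither zero nor of Lubin–Tate type.

Assume finally that an active factor $H$ of some $G_i$ has rank at least $2$. Let $\alpha$ be a simple root of $H$ with $\langle\alpha,\mu\rangle=1$, and let $O$ be its $\sigma$-orbit. Let $M$ be the standard Levi subgroup with simple roots $O$. Since $\langle\alpha,\mu^\diamond\rangle>0$, we have
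$$\nu:=\mu_M^\diamond=\mu^\diamond-c\sum_{\beta\in O}\beta^\vee\quad\text{for some }c>0.\tag{4}$$
The roots in $O$ vanish on $\nu$. For a simple root $\gamma\notin O$ we have $\langle\gamma,\nu\rangle\ge0$, with strict inequality if $\gamma$ is adjacent to $O$. Such an adjacent root exists, as $H$ is $\mathbb Q_p$-simple of rank at least $2$. So $\nu\in\mathfrak N$ by Lemma 3.2, $\nu_i\neq0$, and $M\subset M_\nu$.

Suppose that $\lambda_i\in\Omega\mu_i$ is central in $M_{\nu,i}$ and has average $\nu_i$. The difference $\mu_i-\lambda_i$ is a non-negative combination of simple coroots. By (4) its average involves only the coroots of $O$, so the same is true of the difference itself. These coroots are orthogonal to $\lambda_i$ for an $\Omega$-invariant inner product. Thus
$$|\mu_i|^2=|\lambda_i|^2+|\mu_i-\lambda_i|^2 .$$
As $|\mu_i|=|\lambda_i|$, we get $\mu_i=\lambda_i$. This contradicts $\langle\alpha,\mu\rangle=1$. Hence $\nu_i$ is not of Lubin–Tate type. $\square$

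**6.2. Main Corollary B.** *Assume that $G^{\rm ad}$ has a geometric simple factor of Dynkin type other than $A_1$ and $A_2$. Then, for every odd prime $p$ as in 1.1, the unramified CM lift property fails for infinitely many isogeny sets of $\mathcal N(\mathbb F)$.*

*Proof.* An unramified simple group of such a type has rank at least $2$, so Corollary 6.1 applies. $\square$

**6.3. Remark.** No assumption on compactness was made. Thus Corollary 6.2 contradicts the part of [Va1, Cor. 6.4 (a)] on unramified CM lifts for all compact Shimura varieties of Hodge type of types $A_n$ $(n\ge3)$, $B_n$ and $C_n$ $(n\geq2)$, and $D_n^{\mathbb R}$ $(n\ge4)$. By Corollary 6.1, that part already fails for the compact Shimura surface of a totally indefinite quaternion division algebra over a real quadratic field, at the odd good primes that split in the field.

The Claim in the proof of [Va1, Cor. 6.2] starts from a maximal torus of $\mathbb Q_p$-endomorphisms that commutes with Frobenius and splits over $B(\mathbb F)$. No such torus exists for the points of 5.3. Indeed, its image in $G_i$ would be $j(T_i)$, and $T_i$ splits over $B(\mathbb F)$ only if $M_i$ is a torus. In that case $\nu_i$ would be of Lubin–Tate type, by Lemma 3.1.

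## Appendix: Totally ramified tori

Here $p$ is an arbitrary prime.

**A1. Theorem.** *Let $M$ be a reductive group scheme over $\mathbb Z_p$. Then $M_{\mathbb Q_p}$ has a totally ramified maximal torus.*

*Proof.* We can assume that $M$ is adjoint. Fix a Borel pair over $\mathbb Z_p$, and write $\mathrm{Lie}(M_{W(\mathbb F)})=\mathfrak t\oplus\bigoplus_\alpha\mathfrak m_\alpha$. Let $\Delta$ be the set of simple roots, and let $\Delta_0$ be the set of lowest roots of the geometric simple factors.

**Step 1.** A semilinear automorphism of a free $W(\mathbb F)$-module of rank one, relative to a positive power of $\sigma$, fixes a generator. Applying this to each $\sigma$-orbit in $\Delta\cup\Delta_0$, we find generators $e_\alpha$ of $\mathfrak m_\alpha$ with $\sigma(e_\alpha)=e_{\sigma(\alpha)}$. Put
$$Y:=\sum_{\alpha\in\Delta}e_\alpha+p\sum_{\alpha\in\Delta_0}e_\alpha\in\mathrm{Lie}(M_{\mathbb Q_p}).$$
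This is a cyclic element in the sense of Kostant, so it is regular semisimple ([Kos, §6]). Its connected centralizer $T$ is a maximal torus over $\mathbb Q_p$. It suffices to prove that $T(B(\mathbb F))$ is bounded. For this we work in one simple factor over $B(\mathbb F)$.

**Step 2.** Let $\mathcal I$ be the standard Iwahori subgroup, and put
$$\mathfrak i_1:=p\,\mathfrak t\oplus\bigoplus_{\alpha>0}\mathfrak m_\alpha\oplus\bigoplus_{\alpha<0}p\,\mathfrak m_\alpha .$$
Let $\mathfrak i_2\subset\mathfrak i_1$ be obtained by multiplying by $p$ the summands indexed by $\Delta\cup\Delta_0$. These summands correspond to the simple affine roots. The lattices $\mathfrak i_1$ and $\mathfrak i_2$ are consecutive terms of the Moy–Prasad filtration at the barycentre of the alcove ([MP]). So they are $\mathcal I$-stable, and $\mathcal I$ acts on $\mathfrak i_1/\mathfrak i_2$ through its torus quotient. Consequently every $\mathcal I$-conjugate of $Y$ lies in $\mathfrak i_1$, and its $\alpha$-component generates the $\alpha$-summand of $\mathfrak i_1$ for each $\alpha\in\Delta\cup\Delta_0$.

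**Step 3.** Let $g\in T(B(\mathbb F))$. By the Iwahori–Bruhat decomposition, write $g=k_1nk_2$, where $k_1,k_2\in\mathcal I$ and $n$ normalizes the standard torus. Then $\mathrm{Ad}(n)$ takes $\mathrm{Ad}(k_2)Y$ to $\mathrm{Ad}(k_1^{-1})Y\in\mathfrak i_1$.

As $\mathrm{Ad}(n)$ permutes the root spaces, Step 2 shows that $n$ takes every simple affine root to a positive affine root. Hence $n$ stabilizes the alcove, and $g$ normalizes $\mathcal I$. The normalizer of $\mathcal I$ in an adjoint group is bounded. Thus $T(B(\mathbb F))$ is bounded. $\square$
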